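\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\allowdisplaybreaks

\begin{document}

\title[Vanishing in $K$-theory for wells of arbitrary size]{Vanishing in $K$-theory for magnetic Schr\"odinger operators with potential wells of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

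\begin{abstract}
We study low-energy spectral projections of $H(\mu)=\nabla^*\nabla+\mu V$ on a complete non-compact Riemannian manifold $M$. Kordyukov and Manuilov proved that their classes in the $K$-theory of the Roe algebra $C^*(M)$ vanish if the geometry is bounded, the potential wells are uniformly bounded and uniformly separated, and the spectral gap is not exponentially small. We assume only that each well is relatively compact, and we allow exponentially small gaps. We show that every homomorphism $K_0(C^*(M))\to\ZZ$ then annihilates the class, and that the class is zero if $K_0(C^*(M))$ is countable, as it is for Euclidean and hyperbolic spaces. For manifolds of bounded geometry we give a coarse condition which is necessary and sufficient for vanishing to hold for wells of arbitrary size. It fails for some metrics on $\RR^2$ and for some regular coverings of closed surfaces.
\end{abstract}

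\maketitle

\section{Introduction}

Let $(M,g)$ be a connected, complete, non-compact Riemannian manifold of dimension $n$. Let $\mathcal L$ be a Hermitian line bundle on $M$ with a Hermitian connection $\nabla$ of curvature $i\mathbf B$. The basic example is $\nabla_{\mathbf A}=d+i\mathbf A$ on the trivial bundle. Given a continuous function $V\geq0$ and a number $\mu>0$, put
\[
H(\mu)=\nabla^*\nabla+\mu V .
\]
For an open set $\Omega\subset M$, the Dirichlet realization $H_\Omega(\mu)$ is the Friedrichs extension from $C_c^\infty(\Omega,\mathcal L)$. We keep the notation $H(\mu)$ for $H_M(\mu)$. A Borel unit section identifies $L^2(M,\mathcal L)$ with $L^2(M)$, and bounded operators on $L^2(\Omega)$ are extended by zero to $L^2(M)$. We write $E_L(\lambda)=\chi_{(-\infty,\lambda]}(L)$ for a self-adjoint operator $L$.

Fix $E_1>0$ such that $W=\{V\leq E_1\}$ is non-empty. Let $d_{E_1}$ be the distance defined by the degenerate Agmon metric $(V-E_1)_+\,g$.

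\begin{ass}\label{a1}
The open set $\Omega\supset W$ and the number $s>0$ satisfy
\[
d_{E_1}(W,M\setminus\Omega)\geq s/2 .
\]
\end{ass}

This puts no restriction on $V$, since one can always take $\Omega=\{d_{E_1}(\cdot,W)<s/2\}$. The connected components $\Omega_h$, $h\in D$, of $\Omega$ are called the \emph{wells}.

\begin{ass}\label{a2}
We have $s\mu^{1/2}\geq3$ and $\lambda<E_1\mu$. The distance from $\lambda$ to at least one of the sets $\sigma(H(\mu))$, $\sigma(H_\Omega(\mu))$ is not less than
\[
15E_1\mu\, e^{-s\mu^{1/2}} .
\]
\end{ass}

Let $1_Y$ denote multiplication by the indicator of a Borel set $Y$. A bounded operator $T$ on $L^2(M)$ is \emph{locally compact} if $1_YT$ and $T1_Y$ are compact for bounded $Y$. It has \emph{finite propagation} if $1_YT1_{Y'}=0$ as soon as $d(Y,Y')$ exceeds some constant. The operators with both properties form a $*$-algebra, whose norm closure is the \emph{Roe algebra} $C^*(M)$.

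Our first result describes the class of the spectral projection with no hypothesis on the wells.

\begin{thm}\label{t:main}
Under Assumptions \ref{a1} and \ref{a2}, $\lambda$ belongs to neither $\sigma(H(\mu))$ nor $\sigma(H_\Omega(\mu))$, and the projections $E_{H(\mu)}(\lambda)$ and $E_{H_{\Omega_h}(\mu)}(\lambda)$ lie in $C^*(M)$. Their classes $\xi$ and $\xi_h$ in $K_0(C^*(M))$ have the following properties.
\begin{enumerate}
\item If $\Omega_h$ is relatively compact, then $\xi_h=0$. If the diameters of the wells are uniformly bounded, then $\xi=0$.
\item For every group homomorphism $\varphi:K_0(C^*(M))\to\ZZ$, only finitely many $\varphi(\xi_h)$ are non-zero, and $\varphi(\xi)=\sum_h\varphi(\xi_h)$.
\item If $K_0(C^*(M))$ is countable, then only finitely many $\xi_h$ are non-zero, and $\xi=\sum_h\xi_h$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:main}
Suppose in addition that each well is relatively compact. Then every homomorphism $K_0(C^*(M))\to\ZZ$ annihilates $[E_{H(\mu)}(\lambda)]$. If $K_0(C^*(M))$ is countable, or embeds in a product of copies of $\ZZ$, then
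\[
[E_{H(\mu)}(\lambda)]=0\in K_0(C^*(M)).
\]
\end{cor}

\begin{ex}\label{ex}
(a) Let $V$ be Lipschitz with constant $C_V$, and let $U=\{V<E_0\}$ with $E_0>E_1$. A path from $W$ to $M\setminus U$ has Agmon length at least $C_V^{-1}\int_{E_1}^{E_0}(t-E_1)^{1/2}dt$. So Assumption~\ref{a1} holds with
\[
\Omega=U,\qquad s=\tfrac43C_V^{-1}(E_0-E_1)^{3/2}.
\]

(b) The group $K_0(C^*(M))$ is cyclic if $M$ is coarsely equivalent to a contractible manifold $X$ whose assembly map $K_0(X)\to K_0(C^*(X))$ is onto. This holds when $X$ is complete, simply connected and of non-positive curvature \cite{HR95}. It also holds when $X$ is uniformly contractible, has bounded geometry and embeds coarsely in Hilbert space \cite{HR95,Yu00}. Thus Corollary~\ref{c:main} gives vanishing on Euclidean and hyperbolic spaces, and on all infinite regular coverings of closed manifolds with virtually polycyclic deck group.
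\end{ex}

Some condition on $M$ is needed for the class itself to vanish. We determine the exact one when $M$ has bounded geometry, that is, positive injectivity radius and curvature bounded with all its covariant derivatives.

A \emph{discrete family} $Z$ in such a manifold is a family of points, repetitions allowed, with a uniformly bounded number of members in each unit ball. Its uniform Roe algebra $C^*_u(Z)$ is the norm closure of the bounded operators of finite propagation on $\ell^2(Z)$. Choose an isometry $S:\ell^2(Z)\to L^2(M)$ such that $S\delta_z$ is supported within a uniformly bounded distance of $z$. A projection $p\in C_u^*(Z)$ then has a class
\[
[p]_M=[SpS^*]\in K_0(C^*(M)).
\]
This class does not change if $S$ is changed or the points are moved a bounded distance.

The family $Z$ is \emph{sparse} if it is partitioned into finite subfamilies $Z_k$ with $d(Z_k,Z\setminus Z_k)\to\infty$. In that case we call $[p]_M$ a \emph{sparse class}. Let $\cS(M)\subset K_0(C^*(M))$ be the subgroup generated by the sparse classes. It is invariant under coarse equivalence.

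\begin{thm}\label{t:exact}
Let $M$ have bounded geometry and $n\geq2$.
\begin{enumerate}
\item In Theorem~\ref{t:main}, suppose that $\mathbf B$ is bounded and each well is relatively compact. Then $\xi$ is a sum of two sparse classes.
\item Conversely, let $\xi$ be a sparse class or, if $n\geq3$, any element of $\cS(M)$. Then there are a real form $\mathbf A\in C_b^\infty\Omega^1(M)$, a function $0\le V\in C_b^\infty(M)$ and numbers $E_0,\lambda,c>0$ with the following properties. The components of $U=\{V<E_0\}$ are relatively compact, smoothly bounded and uniformly separated, and each contains a zero of $V$. For $\nabla=\nabla_{\mathbf A}$ and every $\mu>0$, the interval $(\lambda-c,\lambda+c)$ meets neither $\sigma(H(\mu))$ nor $\sigma(H_U(\mu))$, and $[E_{H(\mu)}(\lambda)]=\xi$.
\end{enumerate}
In particular, vanishing holds for all bounded fields and all relatively compact wells if and only if $\cS(M)=0$.
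\end{thm}

\begin{thm}\label{t:counter}
We have $\cS(M)\neq0$ for some metric of bounded geometry on $M=\RR^2$. We also have $\cS(M)\neq0$ for every regular covering of a closed manifold with deck group $(\ZZ_2\wr\ZZ)\times(\ZZ_2\wr\ZZ)$.
\end{thm}

The class of a Fermi projection in $K_0(C^*(M))$ is the topological invariant of a disordered insulator; on the plane it gives the Hall conductance (see \cite{EM}). Nakamura and Bellissard \cite{NB} showed that low-energy bands on the plane carry no Hall conductance. Kordyukov, Mathai and Shubin \cite{KMS} treated periodic operators on regular coverings.

The closest result is \cite[Theorem 1.1]{KM}, due to Kordyukov and Manuilov. There $M$ has bounded geometry, $\mathbf B$ is exact, and $\mathbf B$ and $V$ are $C^\infty$-bounded. The components $U_h$ of $U=\{V<E_0\}$ are smoothly bounded and uniformly separated, with $\sup_h\min_{U_h}V<E_0$ and
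\begin{equation}\label{e:diam}
\sup_h\operatorname{diam}U_h<\infty .
\end{equation}
Finally, $H_U(\mu)$ is assumed to have a gap in $[0,E_1\mu]$ of width at least $e^{-o(\mu^{1/2})}$. The conclusion is that $\xi=0$ for large $\mu$, when $\lambda$ is in the gap and not exponentially close to its ends.

By Example~\ref{ex}(a), that theorem is contained in part (1) of Theorem~\ref{t:main}. Our main concern is \eqref{e:diam}, which is much stronger than the absence of percolation: subcritical percolation clusters, for instance, are finite but not uniformly bounded. Theorem~\ref{t:exact} shows that \eqref{e:diam} can be deleted from \cite[Theorem 1.1]{KM} exactly when $\cS(M)=0$.

Under \eqref{e:diam}, the problem reduces to projections with uniformly localized Wannier bases, whose triviality is studied in \cite{LT22,KMw,RP}. Without it, one meets infinite sums of finite rank projections with supports of growing size. Such sums can be non-trivial, as the counterexamples to the coarse Baum--Connes conjecture show \cite{HLS}; see \cite{LZZ} for recent work on them.

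Two questions are not addressed here. We do not prove that the width in Assumption~\ref{a2} is optimal, although it is the tunnelling scale, at which Harper's operator appears \cite{HS88}. Nor do we decide whether $\cS(M)=0$ for every uniformly contractible $M$ of bounded geometry. By Corollary~\ref{c:main} and Theorem~\ref{t:exact}, the assembly map of a counterexample could not be onto.

\section{Outline of the proof}

Theorem~\ref{t:main} has an analytic part and a $K$-theoretic part. We write $\sim$ for Murray--von Neumann equivalence in $C^*(M)$. Put $W_h=W\cap\Omega_h$. The closed set $W$ is covered by the disjoint open sets $\Omega_h$, so the family $\{W_h\}$ is \emph{locally finite}: a bounded set meets only finitely many of its members.

\begin{thm}\label{t:equiv}
Under Assumptions \ref{a1} and \ref{a2}, $\lambda\notin\sigma(H(\mu))\cup\sigma(H_\Omega(\mu))$. The projections $E_{H(\mu)}(\lambda)$ and $E_{H_{\Omega_h}(\mu)}(\lambda)$ belong to $C^*(M)$. There is a projection $\Pi\in C^*(M)$, equal to the strong sum of the operators $\Pi_h=1_{W_h}\Pi1_{W_h}$, such that
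\[
E_{H(\mu)}(\lambda)\sim\Pi,\qquad E_{H_{\Omega_h}(\mu)}(\lambda)\sim\Pi_h .
\]
\end{thm}

This is proved in Section~\ref{s:equiv}. In place of the parametrix used in \cite{KM}, we compare two Birman--Schwinger operators by an estimate of Agmon type \cite{Ag,HS84}. No geometric constants enter.

\begin{thm}\label{t:sum}
Let $\{W_h\}_{h\in\NN}$ be any locally finite family of disjoint Borel subsets of $M$. Let $P\in C^*(M)$ be a projection equal to the strong sum of the operators $P_h=1_{W_h}P1_{W_h}$.
\begin{enumerate}
\item If $\sup_h\operatorname{diam}W_h<\infty$, then $[P]=0$.
\item For every homomorphism $\varphi:K_0(C^*(M))\to\ZZ$, we have $\varphi[P]=\sum_h\varphi[P_h]$, with finitely many non-zero terms.
\item If $K_0(C^*(M))$ is countable, then $[P]=\sum_h[P_h]$, with finitely many non-zero terms.
\end{enumerate}
\end{thm}

This is proved in Section~\ref{s:sum}. The three parts use an Eilenberg swindle, Specker's theorem on $\ZZ^\NN$, and the Baire category theorem, respectively.

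Theorem~\ref{t:main} follows by applying Theorem~\ref{t:sum} to $\Pi$, and part (1) also to each single $\Pi_h$ with $\Omega_h$ relatively compact. Theorem~\ref{t:exact} is proved in Section~\ref{s:exact}, where we model an arbitrary gapped tight-binding operator by a magnetic Laplacian. Theorem~\ref{t:counter} is proved in Section~\ref{s:counter}.

\section{Proof of Theorem~\ref{t:equiv}}\label{s:equiv}

\subsection{Two auxiliary facts}

\begin{lem}\label{l:roe}
Let $L$ be the Dirichlet realization, in an open subset of $M$, of $\nabla^*\nabla$ plus a continuous non-negative potential. Then $f(L)\in C^*(M)$ for $f\in C_0([0,\infty))$. In particular, $E_L(\lambda)\in C^*(M)$ if $\lambda\notin\sigma(L)$.
\end{lem}

\begin{proof}
The heat semigroup satisfies the Davies--Gaffney estimate
\[
\|1_Ye^{-tL}1_{Y'}\|\leq e^{-d(Y,Y')^2/4t}.
\]
Indeed, the proof of \cite[Theorem 3.3]{CS} applies, since bounded Lipschitz functions preserve the form domain. By \cite[Theorem 3.4]{CS}, this estimate is equivalent to $\cos(t\sqrt L)$ having propagation at most $|t|$.

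Hence $f(L)$ has finite propagation if the Fourier transform of $t\mapsto f(t^2)$ is in $C_c^\infty(\RR)$. Such $f$ are dense in $C_0([0,\infty))$. For them, $f(L)$ and its adjoint map $L^2$ boundedly into the form domain, so $f(L)$ is locally compact by Rellich's theorem.
\end{proof}

The second fact is a form of Sylvester's law of inertia.

\begin{lem}\label{l:inertia}
Let $L$ be a self-adjoint operator, bounded below, in a closed subspace of $L^2(M)$. Let $Q$ be its closed form and $P=\chi_{(-\infty,0)}(L)$. Suppose that $\Dom Q=\cE_-+\cE_+$, where $\pm Q(u)\geq c\|u\|^2$ on the subspace $\cE_\pm$ and $c>0$. Then $\sigma(L)\cap(-c,c)=\emptyset$.

Suppose also that $P\in C^*(M)$, that $\Pi\in C^*(M)$ is a projection, and that some $a\in C^*(M)$ is bounded below on $\Ran\Pi$ and maps it onto $\cE_-$. Then $P\sim\Pi$.
\end{lem}

\begin{proof}
Write $u\in\Dom L$ as $u_-+u_+$ with $u_\pm\in\cE_\pm$. Then
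\begin{align*}
\operatorname{Re}\langle Lu,u_+-u_-\rangle&=Q(u_+)-Q(u_-)\\
&\geq c(\|u_+\|^2+\|u_-\|^2)\geq c\|u\|\,\|u_+-u_-\|.
\end{align*}
So $\|Lu\|\geq c\|u\|$, which is the first claim.

For $u\in\cE_-$ we have $-c\|u\|^2\geq Q(u)\geq-C\|Pu\|^2$, so $P$ is bounded below on $\cE_-$. Let $v\in\Ran P$ be orthogonal to $\cE_-$, and put $u=L^{-1}v\in\Ran P$. Then $Q(u,u_-)=0$, and therefore
\[
0\leq Q(u_+)=Q(u)+Q(u_-)\leq-c\|u\|^2.
\]
Thus $v=0$. It follows that $Pa\Pi$ maps $\Ran\Pi$ isomorphically onto $\Ran P$. Since its range is closed, the partial isometry in its polar decomposition lies in $C^*(M)$.
\end{proof}

\subsection{Birman--Schwinger operators}
We drop $\mu$ from the notation. Let $G=(\mu(E_1-V)_+)^{1/2}$, so that $G=G1_W$ and $G^2\leq E_1\mu$. For an open set $O\subset M$, put
\[
\widetilde H_O=H_O+G^2\geq E_1\mu,\qquad R_O=(\widetilde H_O-\lambda)^{-1},\qquad K_O=GR_OG .
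\]
By Lemma~\ref{l:roe}, $R_O$ and $K_O$ belong to $C^*(M)$.

\begin{lem}\label{l:BS}
{\rm(a)} If $t>0$ and $\lambda\notin\sigma(\widetilde H_O-tG^2)$, then $t^{-1}\notin\sigma(K_O)$.

{\rm(b)} If $1\notin\sigma(K_O)$, then $\lambda\notin\sigma(H_O)$ and $E_{H_O}(\lambda)\sim\chi_{(1,\infty)}(K_O)$.
\end{lem}

\begin{proof}
(a) By the resolvent identity, $1+tG(\widetilde H_O-tG^2-\lambda)^{-1}G$ is inverse to $1-tK_O$.

(b) Let $a=R_O^{1/2}$ and $K'=(Ga)^*(Ga)$. Since $K_O=(Ga)(Ga)^*$, we have $1\notin\sigma(K')$ and $\Pi':=\chi_{(1,\infty)}(K')\sim\chi_{(1,\infty)}(K_O)$.

The operator $a$ maps $L^2(O)$ onto the domain of the form $Q$ of $H_O-\lambda$, and $Q(av)=\langle(1-K')v,v\rangle$. Moreover, $\|Gav\|\geq\|v\|$ on $\Ran\Pi'$, so $a$ is bounded below there. Apply Lemma~\ref{l:inertia} with $\cE_-=a\Ran\Pi'$ and $\cE_+=a\ker\Pi'$.
\end{proof}

\subsection{Comparison with the Dirichlet problem}
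Put $\epsilon=e^{2-s\mu^{1/2}}$. By Assumption~\ref{a2}, $\epsilon<1/2$.

\begin{prop}\label{p:agmon}
We have $(1-\epsilon)K_M\leq K_\Omega\leq K_M$.
\end{prop}

\begin{proof}
Let $w=\mu(V-E_1)_+$. The form of $\widetilde H_M-\lambda$ is
\[
q(u)=\int|\nabla u|^2+(w+E_1\mu-\lambda)|u|^2\geq\int w|u|^2 .
\]
Let $\Phi=\mu^{1/2}d_{E_1}(\cdot,W)$ and $\tau=s\mu^{1/2}/2-1>0$. The function $\Phi$ is locally Lipschitz, and $|d\Phi|^2\leq w$ almost everywhere. Also $\Phi=0$ on $W$, and $\Phi\geq\tau+1$ outside $\Omega$.

If $F:[0,\infty)\to\RR$ is bounded and Lipschitz, then multiplication by $\phi=F(\Phi)$ is bounded on $\Dom q$, and
\[
q(\phi u)=\operatorname{Re}q(u,\phi^2u)+\int|d\phi|^2|u|^2 .
\]
Take $f\in L^2(W)$ and $u=R_Mf$. The identity becomes
\begin{equation}\label{e:agmon}
q(\phi u)=F(0)^2\langle R_Mf,f\rangle+\int|d\phi|^2|u|^2 .
\end{equation}
First let $\phi=e^{\min(\Phi,\tau)}$. Then $|d\phi|^2\leq w\phi^21_{\{\Phi<\tau\}}$, and \eqref{e:agmon} gives
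\[
e^{2\tau}\int_{\{\Phi\geq\tau\}}w|u|^2\leq\langle R_Mf,f\rangle .
\]
Next let $\psi=\min((\Phi-\tau)_+,1)$. Using \eqref{e:agmon} for $\psi$, we get
\begin{equation}\label{e:tail}
q(\psi u)\leq\int_{\{\Phi\geq\tau\}}w|u|^2\leq\epsilon\langle R_Mf,f\rangle .
\end{equation}

Let $\mathcal D_\Omega$ be the closure of $C_c^\infty(\Omega,\mathcal L)$ in $\Dom q$. It contains the compactly supported Lipschitz sections that vanish outside $\Omega$. By density it contains $(1-\psi)u$. The variational principle gives
\begin{align*}
\langle R_\Omega f,f\rangle&=\sup_{v\in\mathcal D_\Omega}\bigl(2\operatorname{Re}\langle f,v\rangle-q(v)\bigr)\\
&=\langle R_Mf,f\rangle-\inf_{v\in\mathcal D_\Omega}q(u-v).
\end{align*}
By \eqref{e:tail}, the infimum lies between $0$ and $\epsilon\langle R_Mf,f\rangle$. It remains to let $f$ run over the range of $G$.
\end{proof}

\subsection{End of the proof}
By Assumption~\ref{a2}, we can write $\{M,\Omega\}=\{O,O'\}$ so that $\operatorname{dist}(\lambda,\sigma(H_O))>2\epsilon E_1\mu$. Let $I=[1-\epsilon,(1-\epsilon)^{-1}]$. For $t\in I$, the operator $\widetilde H_O-tG^2$ differs from $H_O$ by at most $2\epsilon E_1\mu$ in norm. So Lemma~\ref{l:BS}(a) gives $\sigma(K_O)\cap I=\emptyset$.

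By Proposition~\ref{p:agmon},
\[
(1-\epsilon)K_O\leq K_{O'}\leq(1-\epsilon)^{-1}K_O .
\]
Hence the form of $1-K_{O'}$ is uniformly negative on the range of $\chi_{(1,\infty)}(K_O)$ and uniformly positive on its kernel. Lemma~\ref{l:inertia} shows that $1\notin\sigma(K_{O'})$ and that
\[
\chi_{(1,\infty)}(K_M)\sim\chi_{(1,\infty)}(K_\Omega)=:\Pi .
\]
Finally, $K_\Omega$ is the direct sum of the operators $K_{\Omega_h}$, which act in $L^2(W_h)$. Lemma~\ref{l:BS}(b), applied to $M$, $\Omega$ and each $\Omega_h$, proves Theorem~\ref{t:equiv}.

\section{Proof of Theorem~\ref{t:sum}}\label{s:sum}

For $I\subset\NN$, put $P_I=\sum_{h\in I}P_h$. This is the product of $P$ and an indicator function commuting with it, so it is a projection in $C^*(M)$.

\subsection{Uniformly bounded blocks}
We use a variant of the swindle in \cite{KMw} that needs neither bounded geometry nor a bound on the ranks. Each $P_h$ is compact, hence of finite rank. Discard the empty sets $W_h$, and choose points $x_h\in W_h$.

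Fix $o\in M$. Let $B_m$ be the closed ball of radius $m$ about $o$, with $B_{-1}=\emptyset$. Only finitely many components of $M\setminus B_m$ meet the sphere of radius $m+1$, and the others lie in $B_{m+1}$. So the union of the bounded components is bounded. We can therefore choose $m_h\geq-1$, taking each value only finitely often, such that $x_h$ lies in an unbounded component of $M\setminus B_{m_h}$.

This component contains the tail of a geodesic ray, obtained as a limit of minimizing segments from $o$. Join $x_h$ to that tail inside the component and then follow the ray. We obtain points $x_{h,j}$, $j\geq0$, with $x_{h,0}=x_h$ and $d(x_{h,j},x_{h,j+1})\leq1$. Any bounded set contains $x_{h,j}$ for only finitely many pairs $(h,j)$.

Let $S_{h,0}$ be the inclusion of $\Ran P_h$ in $L^2(M)$. For $j\geq1$, choose isometries $S_{h,j}:\Ran P_h\to L^2(B(x_{h,j},1))$ so that the ranges of all $S_{h,j}$, $j\geq0$, are mutually orthogonal. This can be done inductively, since each choice is subject to finitely many linear conditions. The partial isometry
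\[
v=\sum_h\sum_{j\geq0}S_{h,j+1}S_{h,j}^*
\]
is locally compact and has finite propagation, and $v^*v=vv^*+P$. Hence $[P]=0$.

\subsection{Integer invariants}
Consider the Roe algebra of $M$ on $L^2(M)\otimes\ell^2$. The corner embedding of $C^*(M)$ in it induces an isomorphism on $K_0$ \cite[Section 6.3]{HR00}. Let $e_m$ be the projection onto the first $m$ basis vectors of $\ell^2$. For any sequence $\mathbf m=(m_h)$ of non-negative integers, put
\[
N_{\mathbf m}=\sum_h1_{W_h}\otimes e_{m_h},\qquad P_{\mathbf m}=N_{\mathbf m}(P\otimes1)N_{\mathbf m}=\sum_hP_h\otimes e_{m_h}.
\]
If $T$ is locally compact and of finite propagation, then so is $N_{\mathbf m}(T\otimes1)N_{\mathbf m}$, because $\{W_h\}$ is locally finite. Thus $P_{\mathbf m}$ lies in the Roe algebra, even when $\mathbf m$ is unbounded.

Shifting the basis of $\ell^2$ by $m_h$ over $W_h$ is an operator of propagation zero. It gives an equivalence between $P_{\mathbf m'}$ and $P_{\mathbf m+\mathbf m'}-P_{\mathbf m}$. So $\mathbf m\mapsto[P_{\mathbf m}]$ is additive and extends to a homomorphism $\Psi:\ZZ^\NN\to K_0(C^*(M))$.

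Specker's theorem \cite{Sp} states that every homomorphism $\ZZ^\NN\to\ZZ$ has the form $\mathbf m\mapsto\sum c_hm_h$, with finitely many non-zero $c_h$. For $\varphi\circ\Psi$ we have $c_h=\varphi[P_h]$. Evaluation at $(1,1,\dots)$ proves (2).

\subsection{Countable $K$-groups}
This is an automatic continuity argument in the style of Pettis's theorem. For other uses of Baire category with Roe algebras, see \cite{BF}. We identify the set of subsets of $\NN$ with the Cantor space $2^\NN$.

\begin{lem}\label{l:baire}
Every level set of the map $I\mapsto[P_I]$ has the Baire property.
\end{lem}

\begin{proof}
Closed balls of operators on a separable Hilbert space are Polish in the strong-$*$ topology. On them, products and adjoints are continuous and the norm is lower semicontinuous. The map $I\mapsto P_I$ is continuous.

Finite propagation is an $F_\sigma$ condition. Fix finite rank projections $\pi_j$ increasing to $1$. Local compactness of $T$ means that $\|(1-\pi_j)1_{B_m}T\|$ and $\|T1_{B_m}(1-\pi_j)\|$ tend to $0$ as $j\to\infty$, for each $m$. This is a Borel condition.

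An operator lies in $C^*(M)$ if and only if there exists a sequence with these two properties converging to it in norm. So the balls of $C^*(M)$ are projections of Borel sets, that is, they are analytic. The same follows for matrices over $C^*(M)+\CC1$.

Fix $I_0$. We have $[P_I]=[P_{I_0}]$ if and only if there are $k$ and a matrix $v$ over $C^*(M)+\CC1$ with $v^*v=P_I\oplus1_k$ and $vv^*=P_{I_0}\oplus1_k$. The set of such $I$ is therefore analytic. Analytic sets have the Baire property \cite[Theorem 21.6]{Ke}.
\end{proof}

Suppose that $K_0(C^*(M))$ is countable. Then some level set is non-meagre. By Lemma~\ref{l:baire}, it is comeagre in a cylinder, which prescribes $I\cap\{1,\dots,m\}$ for some $m$. Put $\NN'=\{m+1,m+2,\dots\}$. Subtracting the prescribed finite part, we find a class $\eta$ for which
\[
\mathcal C=\{I\subset\NN':[P_I]=\eta\}
\]
is comeagre in $2^{\NN'}$.

Let $h\in\NN'$. The map $I\mapsto I\triangle\{h\}$ is a homeomorphism, so $I$ and $I\triangle\{h\}$ both lie in $\mathcal C$ for some $I$. Hence $[P_h]=0$.

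Now consider the space $3^{\NN'}$ of partitions $\NN'=I_1\sqcup I_2\sqcup I_3$. The four maps to $2^{\NN'}$ given by $I_1$, $I_2$, $I_3$ and $I_1\cup I_2$ are continuous and open. The preimages of $\mathcal C$ are thus comeagre, and for some partition all four sets lie in $\mathcal C$. Then $\eta=2\eta$, so $\eta=0$ and $[P_{\NN'}]=3\eta=0$. Therefore $[P]=\sum_{h\leq m}[P_h]$, which proves (3).

\section{Proof of Theorem~\ref{t:exact}}\label{s:exact}

In this section $M$ has bounded geometry. Fix $r_0>0$ so small that every ball $B(x,100r_0)$ is a strongly convex normal coordinate ball on which $d(\cdot,x)^2$ is convex.

\subsection{Relatively compact wells give sparse classes}
Call $T$ \emph{uniformly locally compact} if for each $\eta>0$ there is $N$ such that all the operators $1_{B(x,r_0)}T$ and $T1_{B(x,r_0)}$ are within $\eta$ of operators of rank at most $N$. Let $\cU(M)\subset C^*(M)$ be the closure of the set of such operators of finite propagation (compare \cite{SW}). It is a $C^*$-algebra, stable under multiplication by bounded Borel functions.

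If $\mathbf B$ is bounded, then the operators $f(L)$ of Lemma~\ref{l:roe} lie in $\cU(M)$. Indeed, in the radial gauge on $B(x,r_0)$ the connection form is bounded independently of $x$. So the unit ball of the form domain restricts to a bounded subset of $H^1$ of a fixed Euclidean ball, and Rellich's theorem applies uniformly in $x$.

\begin{lem}\label{l:discrete}
Let $P=1_YP1_Y$ be a projection in $\cU(M)$. Then $[P]=[p]_M$ for some discrete family $Z$ of points of $Y$ and some projection $p\in C_u^*(Z)$.
\end{lem}

\begin{proof}
Choose a self-adjoint, uniformly locally compact $T=1_YT1_Y$ of finite propagation with $\|T-P\|<1/8$. Partition $Y$ into Borel sets $Y_z\subset B(z,r_0)$, where $z$ runs over a maximal $r_0$-separated subset of $Y$.

Given $\eta>0$, there are projections $\pi_z$ in $L^2(Y_z)$ of uniformly bounded rank with $\|(1_{Y_z}-\pi_z)T\|\leq\eta$. Put $\pi=\sum\pi_z$. The block matrix of $T$ has boundedly many non-zero entries in each row and column. Hence $\|(1-\pi)T\|\leq C\eta$, with $C$ independent of $\eta$.

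For small $\eta$ we get $\|\pi T\pi-P\|<1/4$, and so $P\sim\chi_{(1/2,\infty)}(\pi T\pi)$. Repeat each point $z$ as many times as the rank of $\pi_z$. Orthonormal bases of the spaces $\Ran\pi_z$ then put the last projection in the form $SpS^*$.
\end{proof}

We now prove (1). The projection $\Pi=\chi_{(1,\infty)}(K_\Omega)$ lies in $\cU(M)$. We split it by the usual decomposition into annuli. Choose $0=\rho_0<\rho_1<\cdots$, tending to infinity, such that every $W_h$ with $d(o,W_h)<\rho_k$ lies in $B(o,\rho_{k+1}-k)$. Let $Y_k$ be the union of the sets $W_h$ with $\rho_k\leq d(o,W_h)<\rho_{k+1}$.

Then $Y_k$ is bounded, and $d(Y_k,Y_l)\geq l-1$ for $l\geq k+2$. So any discrete family in $\bigcup_kY_{2k}$, or in $\bigcup_kY_{2k+1}$, is sparse. The indicators of these two sets commute with $\Pi$, and Lemma~\ref{l:discrete} applies to both parts of $\Pi$. This proves (1).

The rest of the section proves (2).

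\subsection{Embedded graphs}
A \emph{network} consists of a discrete family $Z$, a simple graph $\cG$ on $Z$, and a bounded invertible self-adjoint operator $T$ on $\ell^2(Z)$. We require that the edges join points at uniformly bounded distance, and that $T_{zz'}=0$ for distinct non-adjacent $z,z'$. The class of the network is $[\chi_{(-\infty,0)}(T)]_M$.

\begin{lem}\label{l:graph}
The class $\xi$ is the class of a network with the following properties. The components of $\cG$ are finite. The edges, drawn as minimizing geodesics, have length at most $3r_0$. For some $\delta>0$, any two vertices, any vertex and non-incident edge, and any two non-adjacent edges are at least $\delta$ apart.
\end{lem}

\begin{proof}
For a sparse class $[p]_M$, take a self-adjoint $T$ of finite propagation with $\|T-(1-2p)\|<1$, and join $z\ne z'$ when $T_{zz'}\neq0$. The components are finite because $Z$ is sparse.

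Choosing the functions $S\delta_z$ with disjoint supports, we get $[1]_M=0$ from Theorem~\ref{t:sum}(1). So $-[p]_M=[1-p]_M$, and every element of $\cS(M)$ is a finite sum of sparse classes. For $n\geq3$ we start from the disjoint union of the corresponding networks.

\emph{Adding vertices.} The following operation is an exact one-particle analogue of the gadgets in \cite{OT}. Add a discrete family of new vertices $j$. For each $j$, choose a linear form $\ell_j(f)$ in the values of $f$ within a bounded distance of $j$, with uniformly bounded coefficients. Define $T'$ by the quadratic form
\[
\langle Tf,f\rangle+\sum_j|f'_j+\ell_j(f)|^2 ,
\]
where the $f'_j$ are the new variables. Replacing $\ell_j$ by $t\ell_j$, $0\leq t\leq1$, joins $T'$ to $T\oplus1$ through invertible self-adjoint operators of finite propagation. So the class is unchanged.

The choice $\ell_j(f)=f_z-T_{zz'}f_{z'}$ cancels the entry $T_{zz'}$, and so subdivides the edge $zz'$. After boundedly many rounds of subdivision, all edges have length at most $r_0$.

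\emph{General position.} We move each vertex by at most $r_0$. Define the \emph{margin} of a drawing as the infimum of $r_0$ and the following numbers:
\begin{itemize}
\item the distances between vertices, and between vertices and non-incident edges;
\item if $n\geq3$, the distances between non-adjacent edges;
\item if $n=2$, the numbers $\inf_x\max_id(x,e_i)$ for triples of pairwise non-adjacent edges $e_1,e_2,e_3$.
\end{itemize}
Colour the vertices with finitely many colours, so that vertices of one colour are more than $50r_0$ apart. We place one colour at a time, drawing an edge when both its ends are placed. Vertices of one colour can be treated independently, and each interacts with boundedly many placed vertices.

Suppose that the drawing so far has margin at least $\delta'>0$. The positions of a new vertex that make the margin zero form a null set. Indeed, they lie on finitely many geodesics or, if $n\geq3$, on finitely many geodesic cones over edges. So the best margin attainable near this vertex is positive.

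This best margin depends continuously on the nearby placed vertices and on the metric in normal coordinates. By bounded geometry, these data range in a compact set of configurations with margin at least $\delta'$. So it has a positive lower bound independent of the vertex. By induction on the colours, the whole drawing has positive margin. For $n\geq3$ this finishes the proof.

\emph{Crossings.} Let $n=2$. In a drawing with positive margin, each crossing is transversal and lies on exactly two edges. By the same compactness, the crossing angles are bounded below, and each crossing is uniformly far from the vertices, the other edges and the other crossings.

Subdivide the two edges at four points $z_1,\dots,z_4$, in cyclic order, at a small fixed distance from the crossing. Then add a vertex $j$ at the crossing, with
\[
\ell_j(f)=f_{z_1}-T_{z_1z_3}f_{z_3}+f_{z_2}-T_{z_2z_4}f_{z_4}.
\]
This replaces the edges $z_1z_3$ and $z_2z_4$ by the four sides of the quadrilateral and the four edges $jz_i$. The new graph satisfies the separation conditions. It lies in a bounded neighbourhood of the original sparse family, so its components are finite.
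\end{proof}

\subsection{From a graph to a Schr\"odinger operator}
Modelling graph operators by thin structures in a manifold is a classical device; see \cite{CdV}. We need a version that is uniform on an infinite graph.

Take the network of Lemma~\ref{l:graph} and regard $\cG$ as a subset of $M$. Rescale $T$ so that $\sigma(T)\cap(-3,3)=\emptyset$, and put $p=\chi_{(-\infty,0)}(T)$. Orient each edge $e=zz'$, and write $T_{zz'}=-c_ee^{i\theta_e}$ with $c_e\geq0$ and $|\theta_e|\leq\pi$. Then, with bounded real numbers $b_z$,
\begin{equation}\label{e:T}
\langle Tf,f\rangle=\sum_{e=zz'}c_e|f_z-e^{i\theta_e}f_{z'}|^2+\sum_zb_z|f_z|^2 .
\end{equation}

We choose in turn $r\ll\delta$, $\varrho\ll r$, a large $\Lambda$ and a small $\kappa>0$. Along an edge $e$ of length $l_e$ we use Fermi coordinates $(t,y)\in[0,l_e]\times\RR^{n-1}$. The tubes
\[
C_e=\{r/4\leq t\leq l_e-r/4,\ |y|\leq4\varrho\}
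\]
are disjoint. On them the metric is Euclidean up to a factor $1+O(\varrho)$. Choose the following non-negative smooth functions, with derivatives bounded uniformly in $e$ and $z$:
\begin{itemize}
\item $\phi_e(t)$, equal to $0$ for $t\leq5r$ and to $1$ for $t\geq l_e-5r$, with $0\leq\phi_e'\leq(l_e-12r)^{-1}$;
\item $\chi_e(t)\leq1$, supported in $[r/4,l_e-r/4]$ and equal to $1$ on $[r/2,l_e-r/2]$;
\item $\psi(y)$, supported in $\{|y|\leq\varrho\}$, with $\int\psi\,dy=1$;
\item $\chi(y)$, supported in $\{|y|\leq3\varrho\}$ and equal to $1$ for $|y|\leq2\varrho$;
\item $\beta_z$, supported in $B(z,3r)$ and equal to $1$ on $B(z,2r)$;
\item $\gamma_z$, supported in $B(z,2r)$, with $\int_M\gamma_z=1$.
\end{itemize}
Put $A=\sum_e\theta_e\chi\,d\phi_e$, which vanishes on the balls $B(z,4r)$. Define
\begin{gather*}
w_e=c_el_e\chi_e\psi,\qquad w_0=\sum_ew_e+\Lambda\sum_z\beta_z,\\
Q_0(u)=\int w_0|\nabla_Au|^2+\sum_zb_z\int\gamma_z|u|^2 .
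\end{gather*}
Let $R:L^2(M)\to\ell^2(Z)$ be given by $(Ru)_z=\int\gamma_zu$.

Let $\mathcal N$ be the union of the balls $B(z,4r)$ and the $2\varrho$-neighbourhood of $\cG$. For $f\in\ell^2(Z)$, define a function $\tilde f$ on $\mathcal N$ by $\tilde f=f_z$ on $B(z,4r)$ and
\[
\tilde f=e^{-i\theta_e\phi_e}\bigl((1-\phi_e)f_z+\phi_ee^{i\theta_e}f_{z'}\bigr)\quad\text{on }C_e\cap\mathcal N .
\]
Fix a bounded Lipschitz function $\zeta$ which vanishes outside $\mathcal N$ and equals $1$ on the balls $B(z,3r)$ and on the $\varrho$-neighbourhood of $\cG$. Put $Jf=\zeta\tilde f$. Then $J:\ell^2(Z)\to H^1(M)$ is bounded, $RJ=1$, and $JS^*\in C^*(M)$.

\begin{lem}\label{l:model}
For suitable $r,\varrho,\Lambda$, all $f\in\ell^2(Z)$ and all $u\in H^1(M)$,
\[
Q_0(Jf)\leq\langle(T+1)f,f\rangle,\qquad Q_0(u)\geq\langle(T-1)Ru,Ru\rangle .
\]
\end{lem}

\begin{proof}
On the support of $w_e$ we have $|\nabla_Au|=|d(e^{i\theta_e\phi_e}u)|$. Hence
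\[
\int w_e|\nabla_AJf|^2\leq(1+C\varrho)\frac{l_e}{l_e-12r}\,c_e|f_z-e^{i\theta_e}f_{z'}|^2 .
\]
On $B(z,3r)$ we have $Jf=f_z$ and $\nabla_AJf=0$. Since $l_e\geq\delta$ and $\cG$ has bounded degree, \eqref{e:T} gives the first inequality for small $r$ and $\varrho$.

For the second, let $m_{e,z}$ and $m_{e,z'}$ be the averages of $u$ with respect to $\psi(y)\,dy\,dt$ over $r/2\leq t\leq r$ and over $l_e-r\leq t\leq l_e-r/2$, respectively. Integration in $t$ and the Cauchy--Schwarz inequality give
\[
\int w_e|\nabla_Au|^2\geq(1-C\varrho)\,c_e|m_{e,z}-e^{i\theta_e}m_{e,z'}|^2 .
\]
Both $m_{e,z}$ and $(Ru)_z$ are averages of $u$ against bounded probability densities on $B(z,2r)$. By the Poincar\'e inequality on that ball,
\[
|m_{e,z}-(Ru)_z|^2+\int\gamma_z|u-(Ru)_z|^2\leq C_{r,\varrho}\int\beta_z|\nabla_Au|^2 .
\]
Now use $|a+b|^2\geq(1-\varrho)|a|^2-\varrho^{-1}|b|^2$ and the identity
\[
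\int\gamma_z|u|^2=|(Ru)_z|^2+\int\gamma_z|u-(Ru)_z|^2.
\]
Summing over edges and vertices, we obtain
\[
Q_0(u)\geq\langle TRu,Ru\rangle-C\varrho\|Ru\|^2+(\Lambda-C'_{r,\varrho})\sum_z\int\beta_z|\nabla_Au|^2 ,
\]
where $C$ does not depend on $r,\varrho,\Lambda$. Take $C\varrho\leq1$, and then $\Lambda\geq C'_{r,\varrho}$.
\end{proof}

Put $Q_1(u)=Q_0(u)+\kappa(\|\nabla_Au\|^2+\|u\|^2)$. Since $RJ=1$, the space $H^1(M)$ is the direct sum of $J\Ran p$ and $\{u\in H^1(M):pRu=0\}$. By Lemma~\ref{l:model}, for small $\kappa$ there is $c>0$ such that $Q_1\leq-c\|\cdot\|_{H^1}^2$ on the first summand and $Q_1\geq c\|\cdot\|_{H^1}^2$ on the second.

Let $w=w_0+\kappa$. The substitution $v=w^{1/2}u$ is an automorphism of $H^1(M)$. Integration by parts gives
\[
Q_1(u)=\|\nabla_Av\|^2+\int V_1|v|^2
\]
for a real function $V_1\in C_b^\infty(M)$. Put
\[
\cE_-=w^{1/2}J\Ran p,\qquad \cE_+=w^{1/2}\{u\in H^1(M):pRu=0\}.
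\]
Then $H^1(M)=\cE_-+\cE_+$ and, with a new constant $c>0$,
\begin{equation}\label{e:sign}
\pm\Bigl(\|\nabla_Av\|^2+\int V_1|v|^2\Bigr)\geq2c\|v\|_{H^1}^2,\qquad v\in\cE_\pm .
\end{equation}

\subsection{Replacing the electric potential by a magnetic field}
The operator $H(\mu)$ has no room for a potential $V_1$ independent of $\mu$. We remove it by the familiar averaging effect of a rapidly oscillating vector potential.

\begin{lem}\label{l:osc}
Let $V_2\in C_b^\infty(M)$, $V_2\geq1$, and $c>0$. There is a real form $\alpha\in C_b^\infty\Omega^1(M)$ such that
\[
\Bigl|\,\|\nabla_{A+\alpha}v\|^2-\|\nabla_Av\|^2-\int V_2|v|^2\Bigr|\leq c\|v\|_{H^1}^2,\qquad v\in H^1(M).
\]
\end{lem}

\begin{proof}
Take a uniformly locally finite cover by normal charts $(x_i^1,\dots,x_i^n)$ of a fixed small radius, so that $1/2\leq|dx_i^1|\leq2$. Take $C^\infty$-bounded real functions $\eta_i$, supported in the charts, with $\sum\eta_i^2=1$. Choose bounded integers $m_i\geq0$ which differ for overlapping charts, and put $k_i=8^{m_i}k$ with $k$ large.

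Let $\omega_i$ be a smooth multiple of $dx_i^1\wedge dx_i^2$, proportional to $\eta_i$, whose contraction $\nu_i$ with the gradient of $x_i^1$ satisfies $|\nu_i|^2=2\eta_i^2V_2$. Put
\[
\omega=\sum_ik_i^{-1}\sin(k_ix_i^1)\,\omega_i,\qquad\alpha=d^*\omega=-\sum_i\cos(k_ix_i^1)\,\nu_i+O(k^{-1}).
\]
For $v\in C_c^\infty(M)$, let $j=\operatorname{Im}(\bar v\,dv)+|v|^2A$. Then
\[
\|\nabla_{A+\alpha}v\|^2-\|\nabla_Av\|^2=\int|\alpha|^2|v|^2+2\int\langle\omega,dj\rangle .
\]
Since $dj=\operatorname{Im}(d\bar v\wedge dv)+d(|v|^2A)$, the last term is $O(k^{-1})\|v\|_{H^1}^2$.

Up to $O(k^{-1})$, the function $|\alpha|^2-V_2$ is a uniformly locally finite sum of terms $b\cos(k\vartheta)$. Here $b$ is $C^\infty$-bounded and supported in the relevant charts. The phase $\vartheta$ is $2\cdot8^{m_i}x_i^1$ or $8^{m_i}x_i^1\pm8^{m_l}x_l^1$ with $m_i\neq m_l$, so $|d\vartheta|\geq1$. One integration by parts shows that these terms also contribute $O(k^{-1})\|v\|_{H^1}^2$. It remains to fix $k$ large.
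\end{proof}

Choose $\lambda>0$ with $V_1+\lambda\geq1$. Apply the lemma to $V_2=V_1+\lambda$, and put $\mathbf A=A+\alpha$. By \eqref{e:sign},
\begin{equation}\label{e:sign2}
\pm\bigl(\|\nabla_{\mathbf A}v\|^2-\lambda\|v\|^2\bigr)\geq c\|v\|^2,\qquad v\in\cE_\pm .
\end{equation}

\subsection{The wells}
Let $F$ be smooth and non-decreasing, with $F=0$ on $[0,1]$ and $F=1$ on $[2,\infty)$. Put
\[
V(x)=\prod_zF\Bigl(\frac{d(x,z)}{4r}\Bigr)\prod_eF\Bigl(\frac{d(x,e)}{2\varrho}\Bigr).
\]
Then $V\in C_b^\infty(M)$, $V=0$ on $\overline{\mathcal N}$, and $V=1$ outside the $8r$-neighbourhood of $\cG$. Let $E_0\in(0,1)$ be a regular value of $V$, and $U=\{V<E_0\}$.

Every $x\in U$ is joined to $\cG$ by a path on which $V\leq V(x)$. If $x$ lies in a tube $C_e$, take the normal geodesic to $e$; by convexity, the distances to the ends of $e$ do not increase along it. Otherwise take the geodesic to the nearest vertex. So the components of $U$ correspond bijectively to those of $\cG$. They are relatively compact, contain zeros of $V$, and are at least $\delta-16r$ apart.

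The elements of $\cE_-$ vanish outside $\mathcal N$ and belong to $H_0^1(U)$. Hence \eqref{e:sign2} remains true when $\mu\int V|v|^2$ is added inside the brackets. Also $H_0^1(U)=\cE_-+(\cE_+\cap H_0^1(U))$. By Lemma~\ref{l:inertia}, the interval $(\lambda-c,\lambda+c)$ meets neither spectrum. The second part of that lemma, with $\Pi=SpS^*$ and $a=w^{1/2}JS^*$, gives
\[
[E_{H(\mu)}(\lambda)]=[p]_M=\xi .
\]
This proves (2). For large $\mu$ these data satisfy Assumptions \ref{a1} and \ref{a2}, by Example~\ref{ex}(a). The last assertion of Theorem~\ref{t:exact} follows.

If $\xi\neq0$, the data also satisfy the gap assumption of \cite{KM}, because the gap of $H_U(\mu)$ containing $\lambda$ stays in a bounded interval. Indeed, there is spectrum below $\lambda$, since $\cE_-\neq0$. In a fixed well, the number $m$ of eigenvalues below $\lambda$ is independent of $\mu$. The next eigenvalue is at most the $(m+1)$-st Dirichlet eigenvalue of a ball on which $V=0$.

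\section{Non-trivial sparse classes}\label{s:counter}

In this section we prove Theorem~\ref{t:counter}. Let $\Sigma_k$ be obtained from a fixed round sphere or flat torus by rescaling with factors tending to infinity. Let $\Sigma$ be their coarse disjoint union, so that $d(\Sigma_k,\Sigma\setminus\Sigma_k)\to\infty$. For asymptotic dimension and its permanence properties we refer to \cite{BD}.

\begin{prop}\label{p:nonzero}
Let $M$ have bounded geometry and asymptotic dimension at most $2$. If there is a coarse embedding $f:\Sigma\to M$, then $\cS(M)\neq0$.
\end{prop}

\begin{proof}
On $\Sigma_k$ take a positive holomorphic line bundle of degree $\lceil\operatorname{area}\Sigma_k\rceil$ and constant curvature. These curvatures are bounded above and away from zero. Let $\mathsf D$ be the corresponding Dolbeault--Dirac operator on $\Sigma$. By the Bochner--Kodaira formula, $\mathsf D^2$ is uniformly positive on $(0,1)$-forms. So $0$ is isolated in $\sigma(\mathsf D)$. The coarse index of $\mathsf D$ is then the class of the projection $P$ onto the holomorphic sections, that is, onto the lowest Landau level (compare \cite{LT21}).

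On sections, $\mathsf D^2$ is $\nabla^*\nabla$ plus a bounded locally constant function. Lemmas~\ref{l:roe} and \ref{l:discrete} do not use connectedness. They show that $P\in\cU(\Sigma)$ and that $[P]$ comes from a discrete family in $\Sigma$. The image of that family under $f$ is sparse, so $f_*[P]$ is a sparse class. We show that it is non-zero.

Take an anti-\v Cech sequence of uniformly bounded open covers $\mathcal O_i$ of $M$, of multiplicity at most $3$. Their nerves $N_i$ have dimension at most $2$. By Yu's theorem for spaces of finite asymptotic dimension \cite{Yu98}, the assembly map
\[
\varinjlim K_0(N_i)\to K_0(C^*(M))
\]
is an isomorphism; here $K_0(N_i)$ is locally finite $K$-homology. For large $i$, the interiors of the sets $f^{-1}(O)$, $O\in\mathcal O_i$, cover $\Sigma$. A subordinate partition of unity gives a proper continuous map $g_i:\Sigma\to N_i$. By naturality, assembly sends $(g_i)_*[\mathsf D]$ to $f_*[P]$. So it suffices to prove that $(g_i)_*[\mathsf D]\neq0$ for every large $i$.

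Fix $i$. Let $N'\subset N_i$ be the nerve of the induced cover of $\Sigma_k$. For large $k$ we have $g_i^{-1}(N')=\Sigma_k$, and the members of this cover are much smaller than the convexity radius of $\Sigma_k$. Choose a point in each member and extend over the simplices by geodesic coning. This gives a map $N'\to\Sigma_k$ whose composition with $g_i|_{\Sigma_k}$ is homotopic to the identity. Hence $(g_i)_*[\Sigma_k]\neq0$ in $H_2(N';\ZZ)$, and some $2$-simplex $\Delta$ occurs in this cycle with a coefficient $m\neq0$.

Since $\dim N_i\leq2$, the interior of $\Delta$ is open in $N_i$. Its Bott class therefore defines a compactly supported class $\beta\in K^0(N_i)$. The class $g_i^*\beta$ is supported on $\Sigma_k$, where it has rank $0$ and degree $\pm m$. By the Riemann--Roch theorem, $\langle\beta,(g_i)_*[\mathsf D]\rangle=\pm m\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
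The first example is a version of the balloon space of \cite{HKRS}. For each $k\geq10$, form the connected sum of the Euclidean plane with a round sphere of radius $k$ at the point $(2^k,0)$, using necks of unit size and uniformly bounded geometry. The resulting surface $M$ has bounded geometry and is diffeomorphic to $\RR^2$. The coarse disjoint union of the spheres embeds coarsely in it.

Coarsely, $M$ is the union of the plane, the upper hemispheres and the lower hemispheres. Each of these three sets embeds coarsely in the Euclidean plane. By the finite union theorem, $M$ has asymptotic dimension at most $2$, and Proposition~\ref{p:nonzero} applies.

For the second example, let $\Gamma=\ZZ_2\wr\ZZ$. It is an extension of a locally finite group by $\ZZ$, so its asymptotic dimension is $1$. Thus $M$, which is coarsely equivalent to $\Gamma\times\Gamma$, has asymptotic dimension at most $2$.

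The group $\Gamma$ is finitely generated but not finitely presented. So for every $l$, filling all loops of length at most $l$ in its Cayley graph leaves a non-contractible loop. A shortest such loop has length greater than $l$. It is isometrically embedded, since a shortcut would split it into two shorter loops.

The Cartesian squares of these cycles are subsets of $\Gamma\times\Gamma$, uniformly quasi-isometric to flat square tori of growing size. After translating them far from one another, we obtain a coarse embedding $\Sigma\to M$. Proposition~\ref{p:nonzero} applies again.
\end{proof}

The group $\Gamma\times\Gamma$ has four generators. It is therefore the deck group of a regular covering of the closed surface of genus $4$.

\end{document}
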